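\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Every $\Lp{1}$-contractive solver of the LWR model comes from constraints at moving interfaces}}
\author{Claude}
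\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the $\Lp{1}$-contractive evolutions made of weak solutions to a one-dimensional conservation law with strictly concave flux. No entropy condition is assumed, no interface is prescribed, and the flux may be merely measurable in space and time. Every such evolution is given by a Lax--Hopf formula. For a homogeneous flux, it is obtained from the classical one by constraining the flux along countably many moving interfaces. For a time-independent flux, the contraction semigroups correspond to the nonnegative lower semicontinuous functions that agree almost everywhere with the maximal flux, which gives a necessary and sufficient condition for their existence.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Borel flux $f : \R \times \R^+ \times [0,1] \to \R$ such that, for some $L>0$ and all $(x,t)$,
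\begin{equation}\label{flux}
f(x,t,0)=f(x,t,1)=0, \qquad f(x,t,\cdot) \text{ is $L$-Lipschitz and strictly concave},
\end{equation}
and the LWR equation of road traffic
\begin{equation}\label{lwr}
\p_t \rho + \p_x \big(f(x,t,\rho)\big) = 0, \qquad (x,t) \in \Omega := \R \times \mathopen]0,+\infty\mathclose[.
\end{equation}
For a smooth, uniformly concave $f=f(\rho)$, Sylla \cite{Sylla} supplements \eqref{lwr} with constraints
\begin{equation}\label{constraints}
\big(f(\rho) - \dot y_i(t) \rho \big)\big|_{x=y_i(t)} \leq q_i(t)
\end{equation}
along finitely many Lipschitz trajectories with finitely many crossing points, and proves well-posedness. Each choice of $(y_i,q_i)_i$ thus selects one weak solution of \eqref{lwr} for each initial datum, in such a way that the $\Lp{1}$ distance between solutions does not increase. We call a selection with this property a \emph{solver}, see Definition \ref{def_solver}. Our subject is the converse question: what are all the solvers of \eqref{lwr}? Several lines of work bear on it.
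\begin{itemize}
\item For a flux with one fixed discontinuity, the authors of \cite{AMG} found infinitely many contraction semigroups, indexed by $(A,B)$-connections. The point constraints of \cite{CG,AGS} give similar families for a continuous flux. The theory of dissipative germs \cite{AKR} was built to describe all the contractive solvers at such an interface, see the survey \cite{Andreianov}.
\item The converse statements closest to ours concern one fixed junction. The authors of \cite{IM} reduce general monotone junction conditions for quasi-convex Hamilton--Jacobi equations to flux limiters. Cardaliaguet \cite{Cardaliaguet} shows that a contractive semigroup is given by a germ, provided that it yields entropy solutions on both sides of the junction and has suitable continuity and scaling properties.
\item Moving constraints model slow vehicles \cite{DMG}. The framework of \cite{Sylla} was extended to abstract couplings in \cite{AS}. In the variational theory of traffic \cite{Daganzo}, bottlenecks appear as shortcuts in the Lax--Hopf formula. For the Burgers flux, countable families of shortcuts appear in a large deviation problem \cite{DDV}.
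\item For rough fluxes, particular solvers have been studied by means of adapted entropies \cite{AP,Panov09} or vanishing viscosity \cite{BGS,Mitrovic}. Uniqueness for given germs and $\mathbf{SBV}$ coefficients is treated in \cite{CDDG}.
\end{itemize}

The known classifications require the interface to be given, and an entropy condition to hold away from it. We assume neither, and we obtain the following results.
\begin{enumerate}
\item Under \eqref{flux} alone, the solvers are in bijection with the \emph{capacities} of Definition \ref{def_capacity}, through a Lax--Hopf formula (Theorem \ref{th_classification}). A capacity prescribes the largest flux allowed across each trajectory.
\item If $f=f(x,\rho)$, the strongly continuous contraction semigroups of weak solutions are in bijection with the lower semicontinuous functions $Q \geq 0$ such that $Q(x)=\max f(x,\cdot)$ for a.e. $x$. A solver exists if and only if there is such a function (Theorem \ref{th_semigroups} and Corollary \ref{cor_existence}).
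\item If $f=f(\rho)$, every solver is the limit, as $J \to +\infty$, of the problems \eqref{lwr}--\eqref{constraints} with $i \leq J$, for one fixed sequence $(y_i,q_i)_i$ (Theorem \ref{th_universal}). The solvers with finite entropy production are exactly those given by a summable family of constraints (Theorem \ref{th_rectifiable}).
\end{enumerate}
The model of \cite{Sylla}, once countably many interfaces are allowed, is therefore the most general contractive dynamics for the LWR equation. Without concavity we prove less: a solver with finite entropy production is given by dissipative germs along countably many moving interfaces (Theorem \ref{th_germs}).

The key observation is that a solver may create non-classical shocks, but can never alter a classical one (Lemma \ref{lm_gluing}). This forces it to commute with maxima at the level of potentials. The proof uses the interaction identity attributed to Varadhan, see \cite{GP}. A probabilistic result in a similar spirit, where monotonicity forces a variational structure, can be found in \cite{DZ}.

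Section \ref{sec_lax} defines solvers and derives the Lax--Hopf formula. Section \ref{sec_class} contains the classification. In Section \ref{sec_wp} we give a meaning to \eqref{lwr}--\eqref{constraints} for a summable family of constraints, and in Section \ref{sec_reduction} we construct the interfaces of a given solver. A lemma on Lipschitz functions is proved in Appendix \ref{appendix}.

\section{A Lax--Hopf formula for an arbitrary solver}\label{sec_lax}

\subsection{Definition of solvers}

We write $a \vee b$ and $a \wedge b$ for the maximum and the minimum, and $a^\pm := (\pm a) \vee 0$. For $|v| \leq L$, set
\[
F_v(x,t,\rho) := f(x,t,\rho) - v\rho, \qquad f^*(x,t,v) := \max_{\rho \in [0,1]} F_v(x,t,\rho).
\]
We often omit $(x,t)$. From \eqref{flux} we get
\begin{equation}\label{duality}
v^- \leq f^*(v) \leq \frac{L-v}{2}, \qquad f(\rho) = \min_{|v| \leq L} \big(f^*(v) + v\rho\big).
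\end{equation}
A \emph{trajectory} is an $L$-Lipschitz function $y$ on a compact interval of $\R^+$, and $\Gamma_y := \{(y(t),t)\}$ is its graph. We write $(x,s) \preceq (x',t)$ when $|x'-x| \leq L(t-s)$. Let $\cD := \Lp{\infty}(\R,[0,1])$, and let $\cW$ be the set of nondecreasing $1$-Lipschitz functions on $\R$.

A \emph{weak solution starting at time $s$} is a weakly-$*$ continuous map $t \in [s,+\infty\mathclose[ \mapsto \rho(\cdot,t) \in \cD$ which solves \eqref{lwr} in the sense of distributions for $t>s$. Equivalently, $\rho$ has a \emph{potential}: a Lipschitz function $w$, unique up to a constant, such that
\[
\p_x w(\cdot,t) = \rho(\cdot,t) \text{ for all } t \geq s, \qquad \p_t w = -f(x,t,\rho) \text{ a.e.}
\]
The \emph{flux of $\rho$ across a trajectory $y$} is $-\frac{\mathrm{d}}{\mathrm{d}t} w(y(t),t)$. This is the meaning of the left-hand side of \eqref{constraints}.

\begin{definition}\label{def_solver}
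A \emph{solver} is a family of maps $S_{s,t} : \cD \to \cD$, $0 \leq s \leq t$, such that:
\begin{enumerate}
\item[(S1)] $S_{s,s} = \mathrm{Id}$ and $S_{t,u} \circ S_{s,t} = S_{s,u}$;
\item[(S2)] for all $s$ and $\rho_o$, the \emph{orbit} $t \mapsto S_{s,t}\rho_o$ is a weak solution starting at time $s$;
\item[(S3)] $\rho_o \leq \sigma_o$ implies $S_{s,t}\rho_o \leq S_{s,t}\sigma_o$;
\item[(S4)] for all $\rho_o$, for a.e. $s$ and all $R>0$,
\[
\lim_{h \to 0^+} \frac1h \int_s^{s+h} \int_{-R}^R |S_{s,t}\rho_o - \rho_o| \dd x \dd t = 0.
\]
\end{enumerate}
\end{definition}

Condition (S4) holds as soon as the orbits are continuous in $\Lloc(\R)$. Condition (S3) is a convenient form of contractivity, as the next lemma and remark show. The lemma uses neither concavity nor (S4).

\begin{lemma}\label{lm_cone}
Let $\rho,\sigma$ be weak solutions starting at time $s$, with potentials $w_\rho,w_\sigma$. Set $z := w_\rho - w_\sigma$ and let $t=s+h$.

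(i) If $\rho \geq \sigma$, then
\begin{equation}\label{ordered}
z(x-Lh,s) \leq z(x,t) \leq z(x+Lh,s).
\end{equation}
In particular, the constants $0$ and $1$ are orbits of every solver.

(ii) If $\rho,\sigma$ are orbits of a family satisfying (S1)--(S3), then
\begin{gather}
z(x,t) \leq z(x-Lh,s) + \int_{x-Lh}^{x+Lh} (\rho-\sigma)^+(\xi,s) \dd \xi, \label{unordered}\\
\int_a^b |\rho-\sigma|(x,t) \dd x \leq \int_{a-Lh}^{b+Lh} |\rho-\sigma|(x,s) \dd x. \label{contraction}
\end{gather}
\end{lemma}

\begin{proof}
If $\rho \geq \sigma$, then $|\p_t z| \leq L \p_x z$ a.e. Hence $z$ is nondecreasing along the lines of speed $L$ and nonincreasing along those of speed $-L$, which is \eqref{ordered}. Taking $\sigma \equiv 0$ or $\rho \equiv 1$ shows that a weak solution with datum $0$ or $1$ is constant.

For (ii), let $\overline\rho$ and $\underline\rho$ be the orbits starting from $(\rho \vee \sigma)(\cdot,s)$ and $(\rho \wedge \sigma)(\cdot,s)$, and let $\overline w$ be a potential of $\overline\rho$. By (S3) and \eqref{ordered},
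\[
z(x,t) = (\overline w - w_\sigma)(x,t) - (\overline w - w_\rho)(x,t) \leq (\overline w - w_\sigma)(x+Lh,s) - (\overline w - w_\rho)(x-Lh,s),
\]
which is \eqref{unordered}. Finally, $|\rho-\sigma| \leq \overline\rho - \underline\rho$, so \eqref{contraction} follows from \eqref{ordered} applied to $(\overline\rho,\underline\rho)$ at $x=a$ and $x=b$.
\end{proof}

\begin{remark}
Conversely, let a family be defined on integrable data only, satisfy (S1), (S2), (S4), and be $\Lp{1}$-contractive. It conserves mass by \eqref{ordered}, so it preserves order by the Crandall--Tartar lemma \cite{CT}. Then \eqref{contraction} holds, and the family extends in a unique way to a solver.
\end{remark}

\subsection{Persistence of classical shocks}

Fix a solver. For $w_o \in \cW$, let $T_{s,t}w_o \in \cW$ be the potential at time $t$ of the orbit whose potential at time $s$ is $w_o$. The family $T$ satisfies (S1) and commutes with the addition of constants. By \eqref{unordered}, $T_{s,t}w_o(x)$ only depends on the values of $w_o$ on $[x-L(t-s),x+L(t-s)]$.

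\begin{lemma}\label{lm_gluing}
Let $w_1,w_2 \in \cW$ satisfy $w_1' \leq w_2'$ and $w_1(x_o)=w_2(x_o)$ for some $x_o$. Then
\[
T_{s,t}(w_1 \vee w_2) = T_{s,t}w_1 \vee T_{s,t}w_2.
\]
\end{lemma}

\begin{proof}
The function $w_1 \vee w_2$ equals $w_1$ to the left of $x_o$ and $w_2$ to the right. The orbits $\rho_1,\rho,\rho_2$ issued from $w_1$, $w_1 \vee w_2$, $w_2$ therefore satisfy $\rho_1 \leq \rho \leq \rho_2$. Set
\[
a(\cdot,t) := T_{s,t}(w_1 \vee w_2) - T_{s,t}w_1, \qquad b(\cdot,t) := T_{s,t}(w_1 \vee w_2) - T_{s,t}w_2.
\]
With respect to $x$, $a$ is nondecreasing and $b$ is nonincreasing. By \eqref{ordered}, both are nonnegative, $a=0$ for $x \leq x_o - L(t-s)$, and $b=0$ for $x \geq x_o + L(t-s)$. Hence $I(t) := \int_\R b \, \p_x a \dd x$ is finite and nonnegative, and $I(s)=0$. An integration by parts, justified by mollifying $a$ and $b$, gives
\[
I(t) = \int_s^t \int_\R \big( \p_x a \, \p_t b - \p_t a \, \p_x b \big) \dd x \dd \tau.
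\]
The integrand equals
\[
(\rho-\rho_1)\big(f(\rho_2)-f(\rho)\big) - (\rho_2-\rho)\big(f(\rho)-f(\rho_1)\big),
\]
which is nonpositive by concavity. So $I(t)=0$ for every $t$. If $b(x,t)>0$, then $b(\cdot,t)>0$ on $\mathopen]-\infty,x]$, so $\p_x a(\cdot,t)$ vanishes there and $a(x,t)=0$. This proves that $a \wedge b = 0$.
\end{proof}

Let $E_x(\xi) := (\xi-x) \wedge 0$ be the potential of a full queue waiting behind the point $x$, and set
\begin{equation}\label{kernel}
d(x,s;x',t) := -T_{s,t}E_x(x').
\end{equation}
If this queue is released at time $s$, then $d$ counts the vehicles located beyond $x'$ at time $t$. By Lemma \ref{lm_cone},
\begin{equation}\label{kernel_prop}
\begin{gathered}
d \text{ is nondecreasing and $1$-Lipschitz in } x, \\
d(x,s;x',t) = (x-x')^+ \quad \text{if } |x'-x| \geq L(t-s).
\end{gathered}
\end{equation}

\begin{theorem}\label{th_lax}
For every solver, every $w_o \in \cW$ and all $s \leq t$,
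\begin{equation}\label{lax}
T_{s,t}w_o(x') = \max_{|x-x'| \leq L(t-s)} \big( w_o(x) - d(x,s;x',t) \big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $s<t$. Let $x_0<\dots<x_N$ be a uniform subdivision, of step $\eps$, of the interval over which the maximum is taken. Let $u_k \in \cW$ be equal to $w_o$ on $[x_{k-1},x_k]$, with slope $1$ to the left of this interval and slope $0$ to its right. Then $U_k := u_1 \vee \dots \vee u_k$ equals $w_o$ on $[x_0,x_k]$ and is constant beyond $x_k$. In particular, $U_k' \leq u_{k+1}'$ and $U_k(x_k)=u_{k+1}(x_k)$. Applying Lemma \ref{lm_gluing} repeatedly, we get
\[
T_{s,t}w_o(x') = T_{s,t}U_N(x') = \max_{1 \leq k \leq N} T_{s,t}u_k(x').
\]
The functions $u_k$ and $w_o(x_k)+E_{x_k}$ have ordered derivatives and differ by at most $\eps$. By \eqref{ordered}, $T_{s,t}u_k(x')$ is within $\eps$ of $w_o(x_k) - d(x_k,s;x',t)$. We conclude by letting $\eps \to 0$.
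\end{proof}

\section{Classification of solvers}\label{sec_class}

\subsection{Solvers and capacities}

\begin{definition}\label{def_capacity}
A \emph{capacity} is a bounded Borel function $q : \overline\Omega \times [-L,L] \to \R$ such that:
\begin{enumerate}
\item[(C1)] $q(x,t,v) \geq v^-$ everywhere;
\item[(C2)] $q(x,t,\cdot) = f^*(x,t,\cdot)$ for a.e. $(x,t)$;
\item[(C3)] on each time interval, the \emph{action} $A(y) := \int q(y(t),t,\dot y(t)) \dd t$ is lower semicontinuous for the uniform convergence of trajectories.
\end{enumerate}
Capacities with the same action are identified.
\end{definition}

To pass from solvers to capacities and back, we use an intermediate notion. A \emph{Lax--Hopf family} is a family $T_{s,t} : \cW \to \cW$ which satisfies (S1), the bound $|T_{s,t}w_o - w_o| \leq 2L(t-s)$, and \eqref{lax} with $d$ given by \eqref{kernel}. By Theorem \ref{th_lax}, every solver defines one.

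The maps of a Lax--Hopf family are nonexpansive for the uniform norm, so $d$ is Lipschitz in all its variables. Let $(x_k,s_k)_k$ enumerate the rational points of $\overline\Omega$, and set $w_k(\cdot,t) := T_{s_k,t}E_{x_k}$. For $P=(x,s) \preceq P'$ with $s>0$, we have
\begin{equation}\label{dual}
d(P;P') = \sup_{k \,:\, s_k<s} \big( w_k(P) - w_k(P') \big).
\end{equation}
Indeed, ``$\geq$'' comes from \eqref{lax}, and ``$\leq$'' from letting $(x_k,s_k) \to P$. In particular, $d$ satisfies the triangle inequality along chains $P \preceq P' \preceq P''$. Define
\[
q_T(x,t,v) := \limsup_{h \to 0^+} \frac{d(x,t;x+hv,t+h)}{h}.
\]
This function is bounded, Borel, and $1$-Lipschitz in $v$. The next lemma adapts the classical construction of the metric derivative, see \cite[Chapter 4]{AT}.

\begin{lemma}\label{lm_metric}
Let $T$ be a Lax--Hopf family, $y$ a trajectory, and $P_t := (y(t),t)$. Then
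\begin{gather}
q_T(y(t),t,\dot y(t)) = \sup_{k \,:\, s_k<t} \Big( -\frac{\mathrm{d}}{\mathrm{d}t} w_k(P_t) \Big) \quad \text{for a.e. } t, \label{metric1}\\
\int q_T(y(t),t,\dot y(t)) \dd t = \sup \sum_j d(P_{t_j};P_{t_{j+1}}), \label{metric2}
\end{gather}
the last supremum being over the subdivisions of the time interval. Moreover, for a.e. $(x,t)$ and all $v$,
\begin{equation}\label{metric3}
q_T(x,t,v) = \sup_{k \,:\, s_k<t} \big( -\p_t w_k - v \, \p_x w_k \big)(x,t).
\end{equation}
\end{lemma}

\begin{proof}
Call $m(t)$ the right-hand side of \eqref{metric1}, which is bounded. By \eqref{dual}, we have $d(P_t;P_{t+h}) \leq \int_t^{t+h} m$, and also $\liminf_{h \to 0^+} d(P_t;P_{t+h})/h \geq m(t)$ a.e. Hence $d(P_t;P_{t+h})/h \to m(t)$ a.e., which gives \eqref{metric1} since $d$ is Lipschitz.

Let $\ell(t,t')$ be the supremum in \eqref{metric2} for the restriction of $y$ to $[t,t']$. It is additive by the triangle inequality, and it lies between $d(P_t;P_{t'})$ and $\int_t^{t'} m$. So it is Lipschitz in $t'$ with derivative $m$ a.e., which is \eqref{metric2}.

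For rational $v$, \eqref{metric3} follows from \eqref{metric1} on the lines of speed $v$ and from Fubini's theorem. Both sides are $1$-Lipschitz in $v$.
\end{proof}

\begin{theorem}\label{th_classification}
Assume \eqref{flux}. For every capacity, the formula
\begin{equation}\label{value}
T_{s,t}w_o(x) = \max \big\{ w_o(y(s)) - A(y) \; : \; y \text{ trajectory on } [s,t], \; y(t)=x \big\}
\end{equation}
gives the potentials of a solver. This correspondence is a bijection between capacities and solvers.
\end{theorem}

\begin{proof}
In Steps 1--2 we start from a solver, and in Steps 3--6 from a capacity.

\textbf{Step 1: $q_T$ is a capacity.} Since $0$ and $1$ are orbits, \eqref{lax} gives $d \geq (x-x')^+$, hence (C1). By \eqref{metric2}, the action is a supremum of continuous functionals, hence (C3). Let $\rho_k := \p_x w_k$. By \eqref{metric3}, $q_T(v) = \sup_k F_v(\rho_k) \leq f^*(v)$ a.e.

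For the reverse inequality, fix $v$, $\kappa \in [0,1]$ and $R>0$. By \eqref{lax}, every orbit $\rho$ satisfies $F_v(\rho) \leq q_T(v)$ a.e. Therefore, for every $s$ and a.e. $t>s$,
\[
g(t) := \int_{-R}^R \big( F_v(x,t,\kappa) - q_T(x,t,v) \big)^+ \dd x \leq 2L \int_{-R}^R |S_{s,t}\kappa - \kappa| \dd x.
\]
By (S4) and Lebesgue's differentiation theorem, $g=0$ a.e. Letting $v$, $\kappa$, $R$ run over the rationals, we obtain (C2).

\textbf{Step 2: geodesics.} Let $P=(x,s) \preceq P''$, and let $t'$ be an intermediate time. Formula \eqref{lax}, applied to $T_{s,t'}E_x$, provides $P'=(x',t') \preceq P''$ such that
\[
d(P;P'') = d(P;P') + d(P';P'').
\]
Replace $x'$ by its projection on $[x-L(t'-s),x+L(t'-s)]$. The relation $P' \preceq P''$ is preserved because $P \preceq P''$, and the sum does not increase by \eqref{kernel_prop}. So we may assume that $P \preceq P' \preceq P''$.

Successive bisections now produce a trajectory $y$ from $P$ to $P''$ for which all the dyadic sums in \eqref{metric2} equal $d(P;P'')$. By the triangle inequality and continuity, $A(y)=d(P;P'')$. We call such a trajectory a \emph{geodesic}. Every trajectory from $P$ to $P''$ has an action at least $d(P;P'')$, so \eqref{lax} becomes \eqref{value}.

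\textbf{Step 3: \eqref{value} defines a Lax--Hopf family.} Let now $q$ be any capacity. The maximum in \eqref{value} is attained by (C3), and (S1) holds because $A$ is additive. By (C2) and \eqref{duality}, $A(y+\eps) \leq \int (L-\dot y)/2$ for a.e. $\eps$. By (C3), this also holds for $\eps=0$. Together with (C1), this shows that $A$ and
\[
\widetilde A(y) := A(y) + y(t) - y(s)
\]
have nonnegative integrands, that $A$ vanishes on segments of speed $L$, and that $\widetilde A$ vanishes on segments of speed $-L$. It also gives $0 \leq A \leq L(t-s)$, hence $|T_{s,t}w_o-w_o| \leq 2L(t-s)$.

Consequently, taking the maximum or the minimum of $y$ with a line of speed $L$ does not increase $A$, and doing so with a line of speed $-L$ does not increase $\widetilde A$. We use this twice.
\begin{itemize}
\item Let $x<x'$. If $y(t)=x$, its maximum with the line of speed $L$ through $(x',t)$ shows that $T_{s,t}w_o(x') \geq T_{s,t}w_o(x)$. If $y(t)=x'$, its minimum with the line of speed $-L$ through $(x,t)$ shows that $T_{s,t}w_o(x)-x \geq T_{s,t}w_o(x')-x'$. Thus $T_{s,t}w_o \in \cW$.
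\item Let $P=(x,s) \preceq P'$, and let $y$ end at $P'$. If $y(s) \geq x$, take its minimum with the line of speed $L$ through $P$. Otherwise, take its maximum with the line of speed $-L$ through $P$. The result joins $P$ to $P'$, with an action at most $A(y)-E_x(y(s))$. Thus $d(P;P')$, defined by \eqref{kernel}, is the least action from $P$ to $P'$, and \eqref{lax} holds.
\end{itemize}

The sums in \eqref{metric2} are at most $A(y)$. They are also the actions of piecewise minimizing trajectories, which converge to $y$ when the step of the subdivision goes to $0$. By (C3), their supremum is $A(y)$. So $q$ and $q_T$ have the same action, which proves injectivity. Applying this to segments, we also get $q_T(x,t,\cdot) = f^*(x,t,\cdot)$ for a.e. $(x,t)$.

\textbf{Step 4: proof of (S2).} Let $w(\cdot,t) := T_{s,t}w_o$. Take a point $P=(x,t)$, $t>s$, at which $w$ and all the $w_k$ with $s_k<t$ are differentiable, \eqref{metric3} holds, and $q_T=f^*$. Almost every point qualifies. By \eqref{lax}, $-\p_t w - v\,\p_x w \leq f^*(v)$ at $P$ for all $v$. So $\p_t w + f(\p_x w) \geq 0$ by \eqref{duality}.

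For small $h>0$, there is $P_h = (x-hv_h,t-h)$ with $|v_h| \leq L$ such that
\[
w(P_h) - w(P) = d(P_h;P) \geq w_k(P_h) - w_k(P) \qquad \text{whenever } s_k<t-h.
\]
Let $v$ be a limit point of $v_h$. Dividing by $h$, passing to the limit and using \eqref{metric3}, we find $-\p_t w - v\,\p_x w \geq f^*(v)$. Hence $\p_t w + f(\p_x w) \leq 0$. The maps $S_{s,t} w_o' := (T_{s,t}w_o)'$ thus satisfy (S1)--(S2).

\textbf{Step 5: proof of (S3).} Let $u,w$ be two such potentials, with $(u-w)(\cdot,s)$ nondecreasing, and let $x<x'$. Choose $y$ optimal for $u(x,t)$ and $\tilde y$ optimal for $w(x',t)$. We have $A(y \vee \tilde y) + A(y \wedge \tilde y) = A(y) + A(\tilde y)$, and therefore
\begin{align*}
u(x',t) + w(x,t) &\geq u\big((y \vee \tilde y)(s),s\big) + w\big((y \wedge \tilde y)(s),s\big) - A(y) - A(\tilde y) \\
&\geq u(y(s),s) + w(\tilde y(s),s) - A(y) - A(\tilde y) = u(x,t) + w(x',t).
\end{align*}
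So $(u-w)(\cdot,t)$ is nondecreasing.

\textbf{Step 6: proof of (S4).} By Step 4 and \eqref{metric3}, $\sup_k F_v(\rho_k) = f^*(v)$ for all $v$, at a.e. point. By strict concavity, each $\kappa \in [0,1]$ is the only maximizer of some $F_v$. Hence the values $\rho_k(x,s)$, $s_k<s$, are dense in $[0,1]$ for a.e. $(x,s)$. Fix $s$ such that this holds for a.e. $x$, and such that $s$ is a Lebesgue point of all the maps $t \mapsto \rho_k(\cdot,t) \in \Lloc(\R)$ with $s_k<s$.

Let $\rho_o \in \cD$ and $\eps>0$. By Vitali's covering theorem, $[-R,R]$ is filled, up to a measure $\eps$, by finitely many disjoint intervals $I_j$ such that $\int_{I_j} |\rho_o - \rho_{k_j}(\cdot,s)| \leq \eps |I_j|$ for some $k_j$. By \eqref{contraction},
\[
\int_{I_j} |S_{s,t}\rho_o - \rho_{k_j}(\cdot,t)| \dd x \leq \eps|I_j| + 2L(t-s).
\]
The upper limit in (S4) is thus at most $(1+4R)\eps$, which ends the proof.
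\end{proof}

\begin{remark}
By \eqref{metric1} and \eqref{value}, the capacity along a trajectory is the largest flux that the orbits can send across it. If $f$ is lower semicontinuous in $x$, then $f^* \geq 0$ is lower semicontinuous in $(x,v)$ and convex in $v$, so it is a capacity by Ioffe's theorem \cite{Ioffe}. Solvers therefore exist for all such fluxes, with no regularity in time. For $f=f(\rho)$ and $q=f^*$, \eqref{value} is the classical Lax--Hopf formula \cite{Lax} for the entropy solution \cite{Kruzhkov}.
\end{remark}

\subsection{The case of semigroups}

Suppose that $f=f(x,\rho)$. A \emph{semigroup} is a solver of the form $S_{s,t}=S_{t-s}$. Condition (S4) then amounts to the continuity of the orbits in $\Lloc(\R)$. To see this, write
\[
S_h\rho_o - \rho_o = (S_h\rho_o - S_hS_t\rho_o) + (S_{h+t}\rho_o - \rho_o),
\]
use \eqref{contraction}, and average over $t \in [0,h]$.

\begin{theorem}\label{th_semigroups}
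Let $f=f(x,\rho)$ satisfy \eqref{flux}. The semigroups are in bijection with the lower semicontinuous functions $Q : \R \to \R^+$ such that $Q(x) = \max f(x,\cdot)$ for a.e. $x$. The semigroup associated with $Q$ is given by \eqref{value}, with
\begin{equation}\label{action_Q}
A(y) = \int_{\{\dot y \neq 0\}} f^*(y,\dot y) \dd t + \int_{\{\dot y=0\}} Q(y) \dd t.
\end{equation}
\end{theorem}

\begin{proof}
Recall that if $N \subset \R$ is negligible, then $\dot y=0$ a.e. on $\{y \in N\}$.

\textbf{Step 1.} For a semigroup, $q_T$ does not depend on $t$. The number $Q(x) := q_T(x,0)$ is the action of the constant trajectory $x$ on $[0,1]$, so $Q$ is lower semicontinuous. By (C2), $q_T(x,\cdot)=f^*(x,\cdot)$ outside a negligible set. This gives $Q = \max f$ a.e., as well as \eqref{action_Q}. Distinct functions $Q$ give distinct actions.

\textbf{Step 2.} Conversely, let $Q$ be as in the statement. By semicontinuity, $Q \leq L/2$. Let $N := \{x : Q(x) \neq \max f(x,\cdot)\}$. Set $q(x,v) := f^*(x,v)$ for $x \notin N$ and $q(x,v) := Q(x)+v^-$ for $x \in N$. Then (C1), (C2) and \eqref{action_Q} hold. Property (C3) is an instance of a theorem of De Giorgi, Buttazzo and Dal Maso \cite{DBD}, and we include a proof.

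For a rational $\lambda < Q(x)$, let $[r_\lambda^-(x),r_\lambda^+(x)]$ be the interval $\{f(x,\cdot) \geq \lambda\}$ if $x \notin N$, and $[0,1]$ if $x \in N$. Then
\[
q(x,v) = \sup_{\lambda<Q(x), \; \pm} \big( \lambda - v \, r_\lambda^\pm(x) \big).
\]
Let $y_n \to y$ and $\eps>0$. The sets $\{Q>\lambda\}$ are open. By the theorems of Lebesgue and Vitali, the time interval is therefore filled, up to a measure $\eps$, by finitely many disjoint intervals $I=[t_1,t_2]$ with the following property. For some $\lambda$ and $r=r_\lambda^\pm$, we have $y(I) \subset \{Q>\lambda\}$ and
\[
\int_I q(y,\dot y) \dd t - \eps|I| \leq \int_I \big( \lambda - \dot y \, r(y) \big) \dd t = \lambda|I| - \int_{y(t_1)}^{y(t_2)} r(x) \dd x.
\]
The right-hand side is continuous in $y$. For large $n$, $y_n(I) \subset \{Q>\lambda\}$, so its value at $y_n$ is at most $\int_I q(y_n,\dot y_n)$. Summing over the intervals, using $q \geq 0$ elsewhere and letting $\eps \to 0$, we obtain $A(y) \leq \liminf A(y_n)$. So $q$ is a capacity. Its solver is a semigroup because $q$ does not depend on $t$.
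\end{proof}

\begin{corollary}\label{cor_existence}
Let $f=f(x,\rho)$ satisfy \eqref{flux}. Equation \eqref{lwr} has a solver if and only if $x \mapsto \max f(x,\cdot)$ agrees a.e. with a lower semicontinuous function. In that case it has a semigroup.
\end{corollary}

\begin{proof}
Given a solver, the action of the constant trajectory $x$ on $[0,1]$ is such a function, by (C2)--(C3). Conversely, apply Theorem \ref{th_semigroups} to the positive part of such a function.
\end{proof}

\begin{remark}
Let $C$ be a Cantor set of positive measure. The flux $(2-\mathbf{1}_C(x))\rho(1-\rho)$ has a semigroup, whereas $(1+\mathbf{1}_C(x))\rho(1-\rho)$ has no solver at all. For a flux equal to $f_l(\rho)$ for $x<0$ and to $f_r(\rho)$ for $x>0$, the value $Q(0)$ can be any number in $[0, \max f_l \wedge \max f_r]$. This is the parameter of the connections of \cite{AMG}.
\end{remark}

\section{Well-posedness for a summable family of constraints}\label{sec_wp}

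From now on, $f=f(\rho)$. We set $\Phi_v(a,b) := \sgn(a-b)(F_v(a)-F_v(b))$ and $\Phi := \Phi_0$. The \emph{entropy productions} of a weak solution $\rho$ are the distributions
\[
m_\kappa := \p_t|\rho-\kappa| + \p_x \Phi(\rho,\kappa), \qquad \kappa \in [0,1].
\]

\subsection{Traces and uniqueness}\label{sec_traces}

In this subsection, instead of concavity, we only require that $f$ be affine on no interval. A weak solution has \emph{traces} $(\rho_l(t),\rho_r(t))$ along a trajectory $y$ if
\begin{equation}\label{traces}
\lim_{h \to 0^+} \frac1h \iint_{0<\xi<h} \Big( |\rho(y(t)-\xi,t)-\rho_l(t)| + |\rho(y(t)+\xi,t)-\rho_r(t)| \Big) \dd \xi \dd t = 0.
\end{equation}
The flux across $y$ is then $F_{\dot y}(\rho_l)=F_{\dot y}(\rho_r)$. Translations being continuous in $\Lp{1}$, any sequence $h \to 0$ has a subsequence along which, for a.e. $\tau$,
\begin{equation}\label{traces_pointwise}
\int_0^{2Lh} \Big( |\rho(y(t)-\xi,t)-\rho_l(\tau)| + |\rho(y(t)+\xi,t)-\rho_r(\tau)| \Big) \dd \xi = o(h), \quad t \in \{\tau-h,\tau\}.
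\end{equation}

We rely on the following theorem of Panov \cite{Panov07}: if all the $m_\kappa$ are locally finite measures, then the normal entropy fluxes $\Phi_{\dot y}(\rho,\kappa)$ have strong traces on both sides of every $\mathbf{C}^1$ curve $y$. As $F_v$ is constant on no interval, the map $\rho \mapsto (\Phi_v(\rho,\kappa))_{\kappa \in \mathbb{Q} \cap [0,1]}$ is injective, so \eqref{traces} holds on $\mathbf{C}^1$ curves. It then holds on every trajectory, because a Lipschitz function agrees with a $\mathbf{C}^1$ function outside a set of arbitrarily small measure. Testing with functions that concentrate on $\Gamma_y$, we find that
\begin{equation}\label{production}
m_\kappa|_{\Gamma_y} = \big( \Phi_{\dot y}(\rho_r,\kappa) - \Phi_{\dot y}(\rho_l,\kappa) \big) \dd t.
\end{equation}

Consider two couples with $F_v(\rho_l)=F_v(\rho_r)$ and $F_v(\sigma_l)=F_v(\sigma_r)$. We call them \emph{compatible} if $\Phi_v(\rho_l,\sigma_l) \geq \Phi_v(\rho_r,\sigma_r)$. They fail to be so exactly when, up to exchanging them,
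\begin{equation}\label{incompatible}
F_v(\rho_l) < F_v(\sigma_l), \qquad \rho_l > \sigma_l, \qquad \rho_r < \sigma_r.
\end{equation}
A set of pairwise compatible couples is a \emph{dissipative germ} \cite{AKR}.

Our interfaces may be dense, so they cannot be separated by a partition of unity as in \cite{Sylla}. We localize by means of the following lemma instead. It is proved in Appendix \ref{appendix}.

\begin{lemma}\label{lm_chain}
Let $z$ be Lipschitz on $\R \times [s,+\infty\mathclose[$, with $z(\cdot,s)=0$ and $z>0$ at some point. There exist $\eta>0$, a trajectory $y$ and a set of times $E$ of positive measure such that
\begin{equation}\label{record}
z(x,t) \leq z(y(\tau),\tau) - \eta(\tau-t) \qquad \text{for all } \tau \in E \text{ and } (x,t) \preceq (y(\tau),\tau), \; t \geq s.
\end{equation}
\end{lemma}

\begin{proposition}\label{pp_uniqueness}
Let $\rho,\sigma$ be weak solutions with the same datum at time $s$. Suppose that along every trajectory they have traces, and that these are compatible for a.e. time. Then $\rho=\sigma$.
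\end{proposition}

\begin{proof}
Let $z := w_\rho - w_\sigma$, with $z(\cdot,s)=0$. By symmetry, it suffices to show that $z \leq 0$. Otherwise, apply Lemma \ref{lm_chain}. For a.e. $\tau \in E$, with $v := \dot y(\tau)$, the derivative of $z$ along $y$ is
\[
\dot z = F_v(\sigma_l) - F_v(\rho_l) = F_v(\sigma_r) - F_v(\rho_r),
\]
and $\dot z \geq \eta$ by \eqref{record}. In particular, $\rho_l \neq \sigma_l$ and $\rho_r \neq \sigma_r$. Since \eqref{incompatible} is excluded, one of two cases occurs.

\textbf{Case 1:} $\rho_r>\sigma_r$. Then $\dot z \leq (L+v)(\rho_r-\sigma_r)$, and \eqref{traces_pointwise} yields
\[
z(y(\tau)+Lh,\tau-h) - z(y(\tau),\tau) = -h \dot z + (L+v)h(\rho_r-\sigma_r) + o(h) \geq o(h).
\]
This contradicts \eqref{record}.

\textbf{Case 2:} $\rho_l<\sigma_l$. Then $\dot z \leq (L-v)(\sigma_l-\rho_l)$, and the point $(y(\tau)-Lh,\tau-h)$ gives the same contradiction.
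\end{proof}

\subsection{Definition of solutions and existence}

We return to a strictly concave flux. We will twice use the following fact:
\begin{equation}\label{strong}
\begin{gathered}
\text{if the potentials of weak solutions $\rho^n$ converge locally uniformly} \\
\text{to the potential of a weak solution $\rho$, then $\rho^n \to \rho$ in $\Lloc$.}
\end{gathered}
\end{equation}
Indeed, $\rho^n \rightharpoonup \rho$ and $f(\rho^n) \rightharpoonup f(\rho)$. Any Young measure of the sequence achieves equality in Jensen's inequality, so it is a Dirac mass.

\begin{definition}\label{def_constraints}
A \emph{family of constraints} is an at most countable family of trajectories $y_i$ and Borel functions $q_i$ with $\dot y_i^- \leq q_i \leq f^*(\dot y_i)$ a.e., such that the measures
\[
\mu_i := \big( f^*(\dot y_i) - q_i \big) \dd t \big|_{\Gamma_{y_i}}
\]
are mutually singular. It is \emph{summable} if $\mu := \sum_i \mu_i$ is finite on bounded sets.

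For a summable family, a weak solution with datum $\rho_o$ at time $s$ is \emph{admissible} if it satisfies \eqref{constraints} for all $i$, and if for all $\kappa \in [0,1]$ and $\varphi \in \mathbf{C}_{\mathbf{c}}^\infty(\overline\Omega,\R^+)$,
\begin{multline}\label{entropy}
\int_s^{+\infty} \int_\R \big( |\rho-\kappa| \p_t\varphi + \Phi(\rho,\kappa) \p_x\varphi \big) \dd x \dd t + \int_\R |\rho_o-\kappa| \varphi(x,s) \dd x \\
+ \sum_i \int_{t>s} 2 \big( F_{\dot y_i}(\kappa) - q_i \big)^+ \varphi(y_i(t),t) \dd t \geq 0.
\end{multline}
\end{definition}

For finitely many trajectories and crossing points, this is the notion of admissible entropy solution of \cite{Sylla}, except that we allow the value $q_i=f^*(\dot y_i)$, for which the constraint is void. Mutual singularity only prevents a constraint from being counted twice.

\begin{proposition}\label{pp_summable}
For a summable family of constraints, each datum has a unique admissible solution. These solutions are the orbits of the solver with action
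\begin{equation}\label{action_mu}
A(y) = \int f^*(\dot y) \dd t - \mu(\Gamma_y).
\end{equation}
\end{proposition}

\begin{proof}
Let $B_i \subset \Gamma_{y_i}$ be disjoint Borel sets carrying the $\mu_i$. Set $q(x,t,v) := q_i(t) \vee v^-$ if $(x,t) \in B_i$, $v=\dot y_i(t)$ and $q_i(t) \leq f^*(v)$, and $q := f^*(v)$ otherwise. Since $\dot y=\dot y_i$ a.e. on $\{y=y_i\}$, the action of $q$ is \eqref{action_mu}. Its first term is lower semicontinuous by convexity, and $y \mapsto \mu(\Gamma_y)$ is upper semicontinuous by outer regularity. So $q$ is a capacity. By \eqref{value}, the orbits of its solver satisfy \eqref{constraints}. Let $\rho$ be one of them, with potential $w$.

\textbf{Step 1: separated constraints.} Suppose first that $\mu$ is carried by finitely many disjoint compact sets $K_i \subset B_i \cap \{t>s\}$. Near any point outside these sets, $w$ is given by the classical Lax--Hopf formula, so $\rho$ is an entropy solution there, up to the initial time. Cutting off test functions near the corresponding graphs gives $m_\kappa \leq C \sum_i \mathrm{d}t|_{\Gamma_{y_i}}$. Hence $\rho$ has traces, and it remains to bound \eqref{production} on $K_i$.

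We claim that a.e. on $K_i$, the flux across $y_i$ equals $q_i$ whenever $\rho_l>\rho_r$. Let $\tau$ be such a time, which is a Lebesgue point of $\dot y_i$ and $q_i$ and satisfies \eqref{traces_pointwise}. The maximizer $\bar\kappa$ of $F_{\dot y_i(\tau)}$ lies between $\rho_r$ and $\rho_l$. Therefore
\[
w(y_i(\tau)+\xi,\tau) \leq w(y_i(\tau),\tau) + \bar\kappa \xi + o(h), \qquad |\xi| \leq 2Lh.
\]
For small $h$, a trajectory $y$ from $(y_i(\tau)+\xi,\tau)$ to $(y_i(\tau+h),\tau+h)$ avoids the other sets $K_j$, so
\[
A(y) \geq \int_\tau^{\tau+h} \big( f(\bar\kappa) - \bar\kappa \dot y \big) \dd t - \int_\tau^{\tau+h} \big( f^*(\dot y_i) - q_i \big) \dd t = h q_i(\tau) + \bar\kappa\xi + o(h).
\]
By \eqref{value}, $w(y_i(\tau+h),\tau+h) \leq w(y_i(\tau),\tau) - hq_i(\tau) + o(h)$, which proves the claim.

The density in \eqref{production} vanishes unless $\kappa$ lies strictly between the traces. It is nonpositive if $\rho_l<\kappa<\rho_r$. By the claim, it equals $2(F_{\dot y_i}(\kappa)-q_i)$ if $\rho_r<\kappa<\rho_l$. This gives \eqref{entropy}.

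\textbf{Step 2: existence.} In general, by inner regularity, $\mu$ is the limit of restrictions of the type treated in Step 1, in total variation on bounded subsets of $\{t \geq s\}$. These restrictions amount to making some constraints void, which decreases the last term of \eqref{entropy}. The corresponding potentials converge locally uniformly to $w$, by \eqref{value} and \eqref{action_mu}. We pass to the limit in \eqref{entropy} using \eqref{strong}.

\textbf{Step 3: uniqueness.} An admissible solution satisfies $m_\kappa \leq 2\mu$, so it has traces along every trajectory $y$. Its flux $\lambda$ across $y$ is a.e. at most $q := q(y,t,\dot y)$. If $\rho_l>\rho_r$, then \eqref{production} and \eqref{entropy} give, for rational $\kappa \in \mathopen]\rho_r,\rho_l\mathclose[$,
\[
0 < F_{\dot y}(\kappa) - \lambda \leq \big( F_{\dot y}(\kappa) - q \big)^+,
\]
so that $\lambda=q$. Suppose now that the traces of two admissible solutions satisfy \eqref{incompatible}. By concavity, $\rho_l$ is larger, and $\rho_r$ is smaller, than the maximizer of $F_{\dot y}$. Then $q = F_{\dot y}(\rho_l) < F_{\dot y}(\sigma_l) \leq q$, which is absurd. Proposition \ref{pp_uniqueness} concludes.
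\end{proof}

\section{Reduction of a solver to moving interfaces}\label{sec_reduction}

\subsection{Construction of the interfaces}

Let $q$ be a capacity and $y$ a trajectory. By (C2), the action of almost every translate $y+\eps$ is $\int f^*(\dot y)$. Applying (C3) on each subinterval, we see that
\begin{equation}\label{defect}
\delta_y(t) := f^*(\dot y(t)) - q(y(t),t,\dot y(t)) \geq 0 \quad \text{for a.e. } t.
\end{equation}
In the same way, the flux of any weak solution across $y$ is at most $f^*(\dot y)$.

\begin{theorem}\label{th_universal}
Let $f=f(\rho)$ satisfy \eqref{flux}, and let $S$ be any solver. There is a family of constraints $(y_i,q_i)_{i \geq 1}$, in which any two trajectories meet at finitely many points, such that the following holds for every orbit $\rho$ of $S$.

(i) The admissible solutions $\rho^J$ with the same datum as $\rho$, for the constraints $i \leq J$, converge to $\rho$ in $\Lloc$ in space and time as $J \to +\infty$.

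(ii) Among the weak solutions with this datum that satisfy \eqref{constraints} for all $i$, $\rho$ is the one with the smallest potential, for a common initial potential. In other words, it maximizes the number of vehicles that have crossed each point by each time.
\end{theorem}

\begin{proof}
\textbf{Step 1: the trajectories.} Enumerate the pairs of distinct rational points $P \preceq P'$. We treat them one by one. Suppose that geodesics $y_1,\dots,y_J$ with pairwise finite intersections have been chosen, and let $y$ be a geodesic joining the next pair.

For $i=1,\dots,J$ in turn, replace the part of $y$ between its first and last contacts with $y_i$ by the corresponding part of $y_i$. The result is still a geodesic. After the $i$-th replacement, the times of contact with $y_i$ form an interval, possibly empty. A later replacement changes $y$ on one interval, in which only finitely many contacts with $y_i$ remain. In the end, the times of contact with $y_1,\dots,y_J$ form a finite union of closed intervals and points. We append to our list the closures of the finitely many remaining arcs of $y$.

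In the resulting sequence, the intersections are pairwise finite, and each rational pair is joined by a geodesic contained in finitely many of the graphs. Set $q_i(t) := q(y_i(t),t,\dot y_i(t))$. By (C1) and \eqref{defect}, this is a family of constraints.

\textbf{Step 2: convergence.} Let $A^J$ be the action \eqref{action_mu} of the first $J$ constraints, and $d^J$ the corresponding least action. By \eqref{defect}, $A^J \geq A$, with equality for the trajectories contained in the first $J$ graphs. Hence, for each rational pair, $d^J(P;P')=d(P;P')$ for large $J$. These functions are uniformly Lipschitz, so $d^J \to d$ locally uniformly. By \eqref{lax}, the potentials $w^J$ of $\rho^J$ converge locally uniformly to the potential $w$ of $\rho$. Then (i) follows from \eqref{strong}.

\textbf{Step 3: minimality.} The orbit $\rho$ satisfies all the constraints by \eqref{value}. Let $u$ be the potential of another weak solution that does, with $u=w$ initially. Its total flux across any trajectory $y$ is at most $A^J(y)$. Thus $u \geq w^J$ for every $J$, and $u \geq w$.
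\end{proof}

\subsection{Solvers with finite entropy production}

We say that a solver has \emph{finite entropy production} if there is a nonnegative measure $\nu$ on $\overline\Omega$, finite on bounded sets, such that $m_\kappa \leq \nu$ in $\{t>s\}$ for every $s$, every orbit starting at time $s$, and every $\kappa$.

Given such a $\nu$, choose a countable union $\Sigma = \bigcup_i \Gamma_{y_i}$ of graphs of trajectories which has maximal mass for a finite measure equivalent to $\nu$. Then
\begin{equation}\label{exhaustion}
\nu(\Gamma_y \setminus \Sigma) = 0 \quad \text{for every trajectory } y.
\end{equation}

\begin{theorem}\label{th_rectifiable}
Let $f=f(\rho)$ satisfy \eqref{flux}. A solver has finite entropy production if and only if its orbits are the admissible solutions for a summable family of constraints. The measure $\mu$ of this family is determined by the solver: $2\mu$ is the smallest possible $\nu$.
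\end{theorem}

\begin{proof}
For a summable family, \eqref{entropy} shows that $\nu=2\mu$ is suitable. Conversely, consider a solver with finite entropy production.

\textbf{Step 1.} We prove that for every trajectory $y$,
\begin{equation}\label{domination}
2\delta_y \dd t \big|_{\Gamma_y} \leq \nu.
\end{equation}
Let $\theta$ be the density, with respect to time, of the absolutely continuous part of $\nu|_{\Gamma_y}$. The restriction of $\nu$ to the complement of $\Gamma_y$ has zero one-dimensional density at $\mathcal{H}^1$-a.e. point of $\Gamma_y$, see \cite[Theorem 2.56]{AFP}. So for a.e. $\tau$ and every $R>L$,
\begin{equation}\label{density}
\nu\big( [y(\tau)-3Rh,y(\tau)+3Rh] \times [\tau,\tau+h] \big) = h\theta(\tau) + o(h).
\end{equation}
We may also assume that $\tau$ is a Lebesgue point of $\dot y$ and $\delta_y$, and that (S4) holds at $s=\tau$ for all rational constants. By \eqref{contraction}, it then holds for all constants.

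Let $\kappa$ maximize $F_{\dot y(\tau)}$, and set $z(x,t) := T_{\tau,t}(\kappa\,\mathrm{Id})(x) - \kappa x + f(\kappa)(t-\tau)$. By \eqref{value},
\[
z(y(\tau+h),\tau+h) \geq \int_\tau^{\tau+h} \big( F_{\dot y}(\kappa) - q(y,t,\dot y) \big) \dd t = h\delta_y(\tau) + o(h).
\]
On the other hand, $\p_x z = S_{\tau,t}\kappa - \kappa$. Integrating $m_\kappa \leq \nu$ over a trapezoid, and using (S4) and \eqref{density}, we get
\[
\int_{|x-y(\tau)| \leq 2Rh} |\p_x z(x,t)| \dd x \leq M := h\theta(\tau) + o(h), \qquad t \in [\tau,\tau+h].
\]
Since $z(\cdot,\tau)=0$ and $|\p_t z| \leq L|\p_x z|$, the integral of $|z(\cdot,\tau+h)|$ over the same interval is at most $LhM$. Hence there are points $x_\pm$ with $Rh \leq \pm(x_\pm - y(\tau)) \leq 2Rh$ and $|z(x_\pm,\tau+h)| \leq LM/R$. They lie on either side of $y(\tau+h)$, so
\[
2z(y(\tau+h),\tau+h) \leq \Big( 1 + \frac{2L}{R} \Big) M.
\]
Letting $h \to 0$ and then $R \to +\infty$, we find $2\delta_y(\tau) \leq \theta(\tau)$, which is \eqref{domination}.

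\textbf{Step 2.} Let $(y_i)_i$ be the trajectories of $\Sigma$. Set $q_i := q(y_i,t,\dot y_i)$ when $(y_i(t),t)$ belongs to none of the previous graphs, and $q_i := f^*(\dot y_i)$ otherwise. This is a family of constraints, and $2\mu \leq \nu$ by \eqref{domination}. So it is summable. By \eqref{exhaustion} and \eqref{domination}, $\delta_y$ vanishes a.e. outside $\Sigma$, for every $y$. The action of the solver is therefore \eqref{action_mu}, and Proposition \ref{pp_summable} applies.

Finally, the action determines $\mu$ on every graph, hence everywhere. So $2\mu \leq \nu$ for every suitable $\nu$.
\end{proof}

\begin{remark}
The family of Theorem \ref{th_universal} cannot always be taken summable. Let $C$ be the triadic Cantor set, and apply Theorem \ref{th_semigroups} with $Q = (1-\frac12\mathbf{1}_C)\max f$. This semigroup has $\delta_y>0$ on uncountably many disjoint lines, so its action is not of the form \eqref{action_mu}.
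\end{remark}

\subsection{Fluxes without concavity}

Lemma \ref{lm_gluing} relies on concavity. Lemma \ref{lm_cone} and Section \ref{sec_traces} do not, and they still allow us to locate the interfaces when the entropy production is finite. Call a couple \emph{classical} if it is compatible with every $(\kappa,\kappa)$. This is Oleinik's entropy condition.

\begin{theorem}\label{th_germs}
Let $f=f(\rho)$ be $L$-Lipschitz, affine on no interval, with $f(0)=f(1)=0$. Let $S$ be a solver with finite entropy production. There are countably many trajectories $y_i$ and, for a.e. $t$, dissipative germs $\cG_i(t)$ for the speed $\dot y_i(t)$, with the following property. A weak solution is an orbit of $S$ if and only if:

(i) it has traces along every trajectory, and these are classical at a.e. time at which the trajectory is outside $\bigcup_i \Gamma_{y_i}$;

(ii) its traces along $y_i$ belong to $\cG_i(t)$, for all $i$ and a.e. $t$.
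\end{theorem}

\begin{proof}
Take the trajectories of $\Sigma$. The orbits satisfy (i) by \eqref{production} and \eqref{exhaustion}.

\textbf{Step 1: the traces of two orbits are compatible.} Suppose that the traces of two orbits $\rho,\sigma$ along $y$ satisfy \eqref{incompatible} on a set of times of positive measure. At a.e. such time $\tau$, the function $z := w_\rho-w_\sigma$ has a positive derivative along $y$. However, with $a := y(\tau+h)-Lh$ and $b := y(\tau+h)+Lh$, inequality \eqref{unordered} reads
\[
z(y(\tau+h),\tau+h) \leq z(y(\tau),\tau) + \int_a^{y(\tau)} (\rho-\sigma)^-(x,\tau) \dd x + \int_{y(\tau)}^b (\rho-\sigma)^+(x,\tau) \dd x.
\]
Both integrals are $o(h)$ by \eqref{traces_pointwise}, a contradiction.

\textbf{Step 2: the germs.} Fix $i$ and a rational couple $c \in [0,1]^2$. To each orbit, associate the function $t \mapsto |c-(\rho_l(t),\rho_r(t))|$, where the traces are taken along $y_i$. Extend it by the value $2$ before the orbit starts. The essential infimum of these functions is the infimum of a countable subfamily. Collecting the corresponding orbits over all $c$, we obtain countably many orbits.

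Let $\cG_i(t)$ be the closure of the set of their traces at time $t$. By Step 1, it is a dissipative germ for a.e. $t$. For any orbit and a.e. $t$, each rational couple is at least as close to $\cG_i(t)$ as it is to the traces of the orbit. So every orbit satisfies (ii).

\textbf{Step 3: conclusion.} Two classical couples are compatible. Indeed, under \eqref{incompatible}, choose $\lambda$ strictly between $F_v(\rho_l)$ and $F_v(\sigma_l)$. Then $F_v=\lambda$ at some $\kappa_l \in \mathopen]\sigma_l,\rho_l\mathclose[$ and some $\kappa_r \in \mathopen]\rho_r,\sigma_r\mathclose[$. The couple $(\kappa_l,\kappa_l)$ is incompatible with $(\rho_l,\rho_r)$ if $\kappa_l \geq \kappa_r$, and with $(\sigma_l,\sigma_r)$ otherwise.

Consequently, a weak solution satisfying (i)--(ii) and the orbit with the same datum have compatible traces along every trajectory. They coincide by Proposition \ref{pp_uniqueness}.
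\end{proof}

In this generality, we do not determine which families of germs occur.

\appendix

\section{Proof of the localization lemma}\label{appendix}

We prove Lemma \ref{lm_chain}. The argument builds long chains for the order $\preceq$, in the spirit of the use of such chains for planar null sets in \cite{ACP}.

\textbf{Step 1.} We may assume that $s=0$. Let $z(x_o,t_o)>0$. Choose $\eta>0$ such that $\zeta := z-\eta t$ is positive at $(x_o,t_o)$, and let $K$ be a Lipschitz constant of $\zeta$. For $P \in \overline\Omega$, let $\mathcal{C}(P) := \{P' \in \overline\Omega : P' \preceq P\}$. Define
\[
\mathcal{R} := \Big\{ P \in \overline\Omega \; : \; \zeta(P) = \max_{\mathcal{C}(P)} \zeta \Big\}.
\]
This set is closed, since $\mathcal{C}(P)$ depends continuously on $P$. It contains every point at which $\zeta$ attains its maximum over some $\mathcal{C}(P)$. Property \eqref{record} means that $(y(\tau),\tau) \in \mathcal{R}$.

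\textbf{Step 2.} Fix $h>0$. Let $P_1$ maximize $\zeta$ over $\mathcal{C}(x_o,t_o)$, and set $\alpha := \zeta(P_1)>0$. As long as $P_k=(\xi_k,\tau_k)$ satisfies $\tau_k \geq h$, let $P_{k+1}$ maximize $\zeta$ over $\mathcal{C}(\xi_k,\tau_k-h)$. Then
\[
P_{k+1} \in \mathcal{R}, \qquad P_{k+1} \preceq P_k, \qquad \tau_{k+1} \leq \tau_k-h, \qquad \zeta(P_{k+1}) \geq \zeta(P_k) - Kh.
\]
The process stops at some $P_N$ with $\tau_N<h$, so that $\zeta(P_N) \leq Kh$. Hence $Nh \geq \alpha/K$.

Let $y_h$ be the piecewise affine trajectory through the points $P_k$, extended by constants to $[0,t_o]$. The set $E_h := \bigcup_{k<N} [\tau_k-h,\tau_k]$ has measure at least $\alpha/K-h$. For $\tau \in E_h$, the point $(y_h(\tau),\tau)$ is within $(1+L)h$ of $\mathcal{R}$.

\textbf{Step 3.} Along a sequence $h_n \to 0$, $y_{h_n}$ converges uniformly to a trajectory $y$. The set $E := \limsup_n E_{h_n}$ has measure at least $\alpha/K$. Since $\mathcal{R}$ is closed, $(y(\tau),\tau) \in \mathcal{R}$ for every $\tau \in E$. \qed

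\end{document}
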